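\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\renewcommand{\a}{\alpha}
\newcommand{\sx}{\mathcal{X}}
\newcommand{\sy}{\mathcal{Y}}
\newcommand{\bos}[1]{\boldsymbol{#1}}
\newcommand{\na}[1]{\left\lVert #1 \right\rVert_{\a}}
\newcommand{\pr}[3]{H_{\a}(#1|#2)_{#3}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A Short Proof of the Tight Continuity Bound for the Arimoto-R\'enyi Conditional Entropy and its Classical-Quantum Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We give a short proof of the tight uniform continuity bound of Jabbour and Datta for the Arimoto-R\'enyi conditional entropy of order $\a\in[0,1)$. The proof collapses the common part of two joint distributions onto a single letter and then sums over the conditioning variable. This bounds the difference of the two conditional entropies by the ordinary R\'enyi entropy of one explicit distribution, which is close to a point mass. Every estimate involved is a one-line consequence of the concavity of $z\mapsto z^\a$. Neither majorization nor a linearisation of the conditional entropy at a comparison point is needed. The argument also explains why the optimal bound is the same with and without conditioning. The bound for classical-quantum states follows by dephasing.
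\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{hannon's} entropy~\cite{Shannon} measures the uncertainty in a random variable $X$, and its conditional version measures what is left of that uncertainty once a second variable $Y$ is known. R\'enyi~\cite{Renyi} embedded the first quantity in a family indexed by an order $\a$. The second can be generalised in several inequivalent ways~\cite{FehrBerens}. We are concerned with the one due to Arimoto~\cite{Arimoto}, the Arimoto-R\'enyi conditional entropy (ARCE), which governs guessing with side information~\cite{Arikan} and controls error probabilities in Bayesian hypothesis testing~\cite{SasonVerdu}.

A uniform continuity bound limits the change in an entropy, given only an alphabet size and the total variation distance between two distributions. For the Shannon entropy, the optimal bound follows from Fano's inequality and a maximal coupling~\cite{Zhang,Sason}. Audenaert~\cite{Audenaert} found the optimal bounds for the von Neumann entropy and for R\'enyi entropies of order below one. Alhejji and Smith~\cite{AlhejjiSmith} settled the case of the conditional Shannon entropy, and Wilde~\cite{Wilde} carried their result over to classical-quantum (c-q) states. Jabbour and Datta~\cite{JD} then obtained the optimal bound for the ARCE of order $\a\in[0,1)$, together with its c-q version.

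We know of two proofs of this last result. The original one~\cite{JD} sorts the two probability matrices, moves weight iteratively within their columns, and enlarges the alphabet. It treats two kinds of column separately and controls the moves by a form of conditional majorization. The second is due to Cheng and Liu~\cite{ChengLiu}, and follows the solution of the fully quantum problem at order one by Berta \emph{et al.}~\cite{Berta}. It builds a comparison point modelled on the extremal pair and linearises the exponentiated conditional entropy there. It then bounds the spread of the gradient, applies trace-distance duality, and estimates a remaining anchor term. That method also covers fully quantum states for $\a\in[\frac12,1)$, which ours does not.

In this paper we prove the theorems of Jabbour and Datta directly. Given joint distributions $p$ and $q$ at distance at most $\epsilon$, we write down a distribution $\bos v$ of $X$ alone such that
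\begin{equation}\label{eq:reduction}
\pr{X}{Y}{p}-\pr{X}{Y}{q}\le H_\a(\bos v),\qquad v_1\ge 1-\epsilon .
\end{equation}
The bound is then the largest R\'enyi entropy that such a $\bos v$ can have. The derivation of \eqref{eq:reduction} treats all columns alike, allows vanishing probabilities, and makes no use of the extremal pair or of the form of the final bound.

The new ingredient is an inequality between two vectors, Lemma~\ref{lem:collapse}. The others are borrowed. Splitting off the common part of $p$ and $q$ is the idea behind the coupling proofs~\cite{Zhang,Sason}. The lower bound in our Step~B is a version of Step~D.2 of~\cite{JD}. Merging columns is a familiar route to Fano-type inequalities and is also used in~\cite{AlhejjiSmith}; the Fano inequality for the ARCE is in~\cite{SasonVerdu}. The passage to c-q states is that of~\cite{Wilde}, as adapted in~\cite{JD}. All the facts we need are proved below.
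\medskip

\noindent\textbf{Layout of the paper:} Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:results} states the theorems, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:discussion} comments on the argument and its limits. The Appendix follows the proof through a small example.

\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{Classical systems}

Let $\sx=\{1,\dots,d\}$ with $d\ge2$, and let $\sy$ be a finite set. For $\a\in(0,1)$ and $\bos a\in\mathbb R_+^d$, put
\[
\na{\bos a}:=\Big(\sum_{x\in\sx}a_x^\a\Big)^{1/\a}.
\]
This quantity is homogeneous of degree one and non-decreasing in each entry. The R\'enyi entropy of a probability vector $\bos v$ is $H_\a(\bos v):=\frac{\a}{1-\a}\log\na{\bos v}$. We write $\bos e:=(1,0,\dots,0)\in\mathbb R^d$.

We view a non-negative function $p$ on $\sx\times\sy$ as a matrix with columns $\bos p_y:=(p(x,y))_{x\in\sx}$, and set
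\[
F(p):=\sum_{y\in\sy}\na{\bos p_y}.
\]

\begin{defi}
The ARCE of order $\a\in(0,1)$ of a probability distribution $p$ on $\sx\times\sy$ is
\[
\pr{X}{Y}{p}:=\frac{\a}{1-\a}\log F(p).
\]
At $\a=0$ it is defined by the limit $\a\to0$, which equals $\log\max_y|\mathrm{supp}\,\bos p_y|$.
\end{defi}

The total variation distance is $\TV(p,q):=\frac12\sum_{x,y}|p(x,y)-q(x,y)|$.

\subsection{Classical-quantum systems}

Let $A$ be a quantum system of dimension $d$. A c-q state has the form $\rho_{AY}=\sum_y\rho_y\otimes|y\rangle\langle y|$, where the $\rho_y$ are positive semidefinite operators on $A$ whose traces sum to one.

\begin{defi}
The conditional R\'enyi entropy of order $\a\in(0,1)$ of a c-q state is
\[
\pr{A}{Y}{\rho}:=\frac{\a}{1-\a}\log\Tr\big(\Tr_A\rho_{AY}^\a\big)^{1/\a}
=\frac{\a}{1-\a}\log\sum_{y\in\sy}\big(\Tr\rho_y^\a\big)^{1/\a}.
\]
At $\a=0$ it is again defined by the limit.
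\end{defi}

\section{Main results}\label{sec:results}

Both theorems below are due to Jabbour and Datta~\cite{JD}; our contribution is the proof. Write
\[
\gamma(\a,\epsilon,d):=\frac1{1-\a}\log\Big((1-\epsilon)^\a+(d-1)^{1-\a}\epsilon^\a\Big).
\]

\begin{theo}\label{theo:classical}
Let $\a\in[0,1)$ and $\epsilon\in(0,1-\frac1d]$. Any two probability distributions $p,q$ on $\sx\times\sy$ with $\TV(p,q)\le\epsilon$ satisfy
\begin{equation}\label{eq:classical}
\big|\pr{X}{Y}{p}-\pr{X}{Y}{q}\big|\le\gamma(\a,\epsilon,d).
\end{equation}
For every choice of $\a$, $\epsilon$, $d$ and $\sy$, some such pair attains equality.
\end{theo}

\begin{theo}\label{theo:cq}
Let $\a\in[0,1)$ and $\epsilon\in(0,1-\frac1d]$. Any two c-q states with $\frac12\|\rho_{AY}-\sigma_{AY}\|_1\le\epsilon$ satisfy
\begin{equation}\label{eq:cq}
\big|\pr{A}{Y}{\rho}-\pr{A}{Y}{\sigma}\big|\le\gamma(\a,\epsilon,d).
\end{equation}
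For every choice of $\a$, $\epsilon$, $d$ and $\sy$, some such pair attains equality.
\end{theo}

\begin{rem}
As $\a\to1$, $\gamma(\a,\epsilon,d)$ tends to $\epsilon\log(d-1)+h(\epsilon)$, where $h$ is the binary entropy. The two theorems therefore contain the bounds of~\cite{AlhejjiSmith} and~\cite{Wilde}.
\end{rem}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof ingredients: three consequences of concavity}

Let $\a\in(0,1)$. The first lemma is the classical reverse Minkowski inequality~\cite{HLP}.

\begin{lem}\label{lem:super}
For $\bos a,\bos b\in\mathbb R_+^d$ we have $\na{\bos a}+\na{\bos b}\le\na{\bos a+\bos b}$. In particular, $\sum_xa_x\le\na{\bos a}$.
\end{lem}
\begin{proof}
By concavity of $z^\a$, the set $\{\bos c\in\mathbb R_+^d:\sum_xc_x^\a\ge1\}$ is convex. For nonzero $\bos a,\bos b$ it contains $\bos a/\na{\bos a}$ and $\bos b/\na{\bos b}$, hence also $(\bos a+\bos b)/(\na{\bos a}+\na{\bos b})$. The second claim follows by splitting $\bos a$ into its coordinates.
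\end{proof}

The second lemma is the key step. It lets us replace one summand by a point mass of the same $\a$-quasi-norm, placed where the other summand is smallest.

\begin{lem}\label{lem:collapse}
Let $\bos r,\bos u\in\mathbb R_+^d$ with $u_1=\min_xu_x$. Then
\[
\na{\bos r+\bos u}\le\big\lVert\,\na{\bos r}\bos e+\bos u\,\big\rVert_\a .
\]
\end{lem}
\begin{proof}
We may assume $N:=\na{\bos r}>0$. By concavity, $g(z):=(1+z)^\a-z^\a$ is decreasing on $[0,\infty)$. Whenever $r_x>0$ we have $u_x/r_x\ge u_1/N$, because $u_x\ge u_1$ and $r_x\le N$. Hence
\[
\sum_x\big[(r_x+u_x)^\a-u_x^\a\big]
=\sum_{x:\,r_x>0}r_x^\a\,g\Big(\frac{u_x}{r_x}\Big)
\le N^\a g\Big(\frac{u_1}{N}\Big)
=(N+u_1)^\a-u_1^\a .
\]
Add $\sum_xu_x^\a$ to both sides and raise to the power $1/\a$.
\end{proof}

The third lemma is the standard maximum-entropy fact behind Fano's inequality. For $\epsilon\in(0,1-\frac1d]$ let
\begin{equation}\label{eq:pi}
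\bos\pi:=\Big(1-\epsilon,\frac{\epsilon}{d-1},\dots,\frac{\epsilon}{d-1}\Big),
\end{equation}
so that $\pi_1\ge\pi_2>0$ and $H_\a(\bos\pi)=\gamma(\a,\epsilon,d)$.

\begin{lem}\label{lem:fano}
Every probability vector $\bos v\in\mathbb R_+^d$ with $v_1\ge1-\epsilon$ satisfies $H_\a(\bos v)\le\gamma(\a,\epsilon,d)$.
\end{lem}
\begin{proof}
By concavity of $z^\a$,
\[
\sum_x(v_x^\a-\pi_x^\a)\le\a\sum_x\pi_x^{\a-1}(v_x-\pi_x)
=\a\big(\pi_1^{\a-1}-\pi_2^{\a-1}\big)(v_1-\pi_1)\le0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{theo:classical}}

Let $\a\in(0,1)$; the inequality at $\a=0$ follows by taking the limit. By symmetry it is enough to bound $\pr{X}{Y}{p}-\pr{X}{Y}{q}$ from above.
\medskip

\noindent\textbf{Step A: Splitting.} Put $r:=\min\{p,q\}$ entrywise and $u:=p-r$. The matrices $u$ and $q-r$ are non-negative, and each has total mass $t:=\TV(p,q)\le\epsilon$. Permuting a column of $p$ and the same column of $q$ in the same way changes none of $F(p)$, $F(q)$ and $t$. So we may assume that $u(1,y)=\min_xu(x,y)$ for every $y$.
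\medskip

\noindent\textbf{Step B: Bounding $F(q)$ from below.} Lemma~\ref{lem:super}, applied in each column, gives
\begin{equation}\label{eq:lower}
F(q)\ge F(r)+F(q-r)\ge F(r)+t
\qquad\text{and}\qquad F(q)\ge1 .
\end{equation}

\noindent\textbf{Step C: Collapsing and merging.} By Lemma~\ref{lem:collapse}, Lemma~\ref{lem:super} and \eqref{eq:lower}, in that order,
\begin{equation}\label{eq:chain}
F(p)\le\sum_y\big\lVert\,\na{\bos r_y}\bos e+\bos u_y\,\big\rVert_\a
\le\Big\lVert F(r)\,\bos e+\sum_y\bos u_y\Big\rVert_\a
\le F(q)\na{\bos v},
\end{equation}
where
\[
\bos v:=\frac{(F(q)-t)\,\bos e+\sum_y\bos u_y}{F(q)} .
\]
This is a probability vector, and $v_1\ge1-t/F(q)\ge1-\epsilon$. Taking logarithms in \eqref{eq:chain} and using Lemma~\ref{lem:fano}, we get
\[
\pr{X}{Y}{p}-\pr{X}{Y}{q}\le H_\a(\bos v)\le\gamma(\a,\epsilon,d),
\]
which proves \eqref{eq:classical}.

For equality, take the pair used in~\cite{JD}: both distributions are supported on one column, where $p$ equals $\bos\pi$ and $q$ equals $\bos e$. Their distance is $\epsilon$, and their conditional entropies are $\gamma(\a,\epsilon,d)$ and $0$ for every $\a\in[0,1)$. \hfill$\square$

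\subsection{Proof of Theorem~\ref{theo:cq}}

Again it suffices to take $\a\in(0,1)$ and to bound the difference from one side. For each $y$, choose an orthonormal eigenbasis $\{|\phi_x^y\rangle\}_{x\in\sx}$ of $\sigma_y$, and define the probability distributions
\[
p(x,y):=\langle\phi_x^y|\rho_y|\phi_x^y\rangle,\qquad
q(x,y):=\langle\phi_x^y|\sigma_y|\phi_x^y\rangle .
\]
Then $\pr{A}{Y}{\sigma}=\pr{X}{Y}{q}$. Jensen's inequality gives $\langle\phi_x^y|\rho_y^\a|\phi_x^y\rangle\le p(x,y)^\a$, so $\pr{A}{Y}{\rho}\le\pr{X}{Y}{p}$. Moreover,
\[
2\,\TV(p,q)\le\sum_{x,y}\langle\phi_x^y|\,|\rho_y-\sigma_y|\,|\phi_x^y\rangle
=\|\rho_{AY}-\sigma_{AY}\|_1\le2\epsilon .
\]
Theorem~\ref{theo:classical} now yields $\pr{A}{Y}{\rho}-\pr{A}{Y}{\sigma}\le\gamma(\a,\epsilon,d)$. The classical extremal pair, written as diagonal states, attains equality. \hfill$\square$

\section{Discussion and open problems}\label{sec:discussion}

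Jabbour and Datta~\cite{JD} asked for an intuitive reason why their bound coincides with Audenaert's bound for the unconditional R\'enyi entropy. The chain \eqref{eq:chain} provides one. Once the common part has been collapsed, each column of it is a point mass, and the columns can be merged without increasing its contribution to $F$. The variable $Y$ then disappears. Thus every conditional pair $(p,q)$ gives rise to an unconditional pair $(\bos v,\bos e)$ that is no further apart and whose entropy difference is at least as large.

The proof also locates the difficulty of the theorem. If $p$ and $q$ have the same $Y$-marginal, then every column of $u$ contains a zero, and Lemma~\ref{lem:collapse} reduces to the subadditivity of $z^\a$. In general $p$ may exceed $q$ throughout a column. Such columns need their own treatment in~\cite{JD}, whereas Lemma~\ref{lem:collapse} covers them along with the rest.

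For $\a>1$ the inequalities in Lemmas~\ref{lem:super} and~\ref{lem:collapse} are reversed. In particular $F(q)\le1$, so the estimate $t/F(q)\le\epsilon$ is lost, and we obtain no tight bound in that range. It would also be useful to know whether Lemma~\ref{lem:collapse} has an operator analogue that allows a quantum conditioning system.

\appendix[Illustration of the steps in the proof of Theorem~\ref{theo:classical}]

Take $\a=\frac12$, $d=3$ and $|\sy|=2$, and express all entries and all values of $F$ in units of $1/100$. Let
\[
p=\begin{pmatrix}2&81\\8&3\\5&1\end{pmatrix},\quad
q=\begin{pmatrix}1&93\\4&0\\1&1\end{pmatrix},\quad\text{so that}\quad
r=\begin{pmatrix}1&81\\4&0\\1&1\end{pmatrix},\quad
u=\begin{pmatrix}1&0\\4&3\\4&0\end{pmatrix},
\]
and $t=12$. Here $p$ exceeds $q$ throughout the first column, and no permutation is needed in Step~A. The columns of $r$ have quasi-norms $16$ and $100$, so Step~B reads $F(q)\approx129.3\ge116+12$. Step~C collapses $r$ and then merges the columns:
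\[
\begin{pmatrix}2&81\\8&3\\5&1\end{pmatrix}
\longrightarrow
\begin{pmatrix}16+1&100+0\\4&3\\4&0\end{pmatrix}
\longrightarrow
\begin{pmatrix}117\\7\\4\end{pmatrix}.
\]
Along the way $F$ increases from about $179.6$ to $203.6$ and then to $239.1$. The last vector has total mass $128\le F(q)$, of which only $11\le t$ lies outside the first entry.

\end{document}
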